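# Explicit schemes for nonlinear stochastic differential equations with an arbitrary Lyapunov function: strong convergence and the invariance principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit scheme for locally Lipschitz stochastic differential equations (SDEs) that inherits any prescribed $C^2$ Lyapunov function $V$ of Khasminskii type. Each step costs one Euler–Maruyama step and two evaluations of $V$. No condition is placed on the derivatives or the shape of $V$. The numerical solutions are $V$-integrable for every stepsize and converge strongly in the supremum norm, for an optimal range of exponents. No method that only samples the coefficients has this integrability property. If $\mathcal LV\le0$, the scheme obeys the full LaSalle invariance principle, again for every stepsize. Under local conditions that allow singular and superpolynomial coefficients, its strong order is $1/2$.

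## 1. Introduction

For an SDE with locally Lipschitz coefficients, one inequality $\mathcal LV\le\lambda V$ for a coercive $C^2$ function gives global existence and a bound on $\mathbb EV(X(t))$ [13]. If $\lambda=0$, it also locates the limit set of the solution [14, 16]. We ask whether an explicit scheme can have these properties under the same hypothesis.

The Euler–Maruyama (EM) scheme does not, since its moments may diverge [7]. Implicit [4], tamed [8] and truncated [18] schemes repair this for $V=|x|^p$. Hutzenthaler and Jentzen [5] and Szpruch and Zhang [22] treated functions satisfying
$$|\nabla^nV|\le c(1+V)^{1-n\delta}\tag{1.1}$$
for some $\delta>0$ and the first few $n$. This forces $V$ to grow at most polynomially. Li, Mao and Yang [15, Theorems 3.3 and 3.8] proved $V$-integrability and strong convergence of a truncated scheme for all locally Lipschitz coefficients. Their Lyapunov function is a power of $1+V$, where $V$ is $C^4$, satisfies (1.1) for $n\le4$, and is nondecreasing along rays.

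Other classes have needed other schemes. Functions $e^U$ are covered in [9, 10] when $U$ and the coefficients grow polynomially. Johnston and Monmarché [11] allow singular Lyapunov functions, but require additive noise, a monotone drift and further bounds on $\nabla V$.

Long-time results are more restricted. Those of [19, 24] concern powers of the norm. The LaSalle-type theorem [15, Theorem 5.6] assumes, besides the above conditions on $V$, that the dissipation dominates the coefficients [15, (5.4)]. In particular, the coefficients must vanish wherever the dissipation does. This excludes an oscillator whose energy is dissipated only through its velocity.

We remove these restrictions by testing each EM step together with its mirror image, in which the Brownian increment has the opposite sign. The results are as follows.

- For every Khasminskii function and every stepsize, $\mathbb EV(Y_k)\le e^{3\varepsilon+\lambda t_k}V(x_0)$, where $\varepsilon>0$ is chosen freely. Strong convergence holds with the supremum inside the expectation (Theorems 3.3 and 3.4).
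- A method that only samples the coefficients cannot inherit all Khasminskii functions (Theorem 3.6).
- The order is $1/2$ under local monotonicity, without the polynomial growth assumed in [6, 10] (Theorem 4.1).
- If $\mathcal LV\le0$, then for every stepsize the numerical solution approaches the set from which the exact solution conserves $V$ (Theorem 5.3). A variant preserves exponential stability with no loss in the exponent (Theorem 5.6).

Several ingredients have precedents. Mirror steps are antithetic variates [3]. A reserve that pays for moves or refuses them occurs in Creutz's algorithm [2], and our recursion for it is of Page's cumulative sum type [20]. Auxiliary scalars give unconditional energy stability for gradient flows [21], and Lyapunov step control for ODEs appears in [12]. We scale drift and diffusion as in the balanced schemes of [22]. The fact that vanishing steps track the exact flow is familiar from stochastic approximation [1].

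Section 2 collects facts on the exact solution. Section 3 defines the scheme and proves integrability and convergence. Sections 4 and 5 treat the rate and stability. Section 6 contains examples and Section 7 concludes. Four lemmas are proved in Appendix A.

## 2. Notations and preliminaries

Let $B$ be an $m$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. We write $|\cdot|$ for Euclidean and Frobenius norms, and $\|\xi\|_q=(\mathbb E|\xi|^q)^{1/q}$. The constant $C$ may change from line to line. Consider
$$\mathrm dX(t)=f(X(t))\,\mathrm dt+g(X(t))\,\mathrm dB(t),\qquad X(0)=x_0\in D,\tag{2.1}$$
where $D\subset\mathbb R^d$ is open and $f:D\to\mathbb R^d$, $g:D\to\mathbb R^{d\times m}$ are locally Lipschitz. The solution started at $x$ is denoted by $X^x$, and
$$\mathcal LV=\langle\nabla V,f\rangle+\tfrac12\operatorname{tr}(g^T\nabla^2V\,g).$$

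**Assumption 1.** There are $V\in C^2(D;(0,\infty))$ and $\lambda\in\mathbb R$ with $\mathcal LV\le\lambda V$ on $D$, and one of the following holds.

(a) Every set $\{x\in D:V(x)\le c\}$ is compact.

(b) $D=\mathbb R^d\setminus\{0\}$; $f$ and $g$ are locally Lipschitz on $\mathbb R^d$ and vanish at $0$; and $V$ tends to $0$ at the origin and to $\infty$ at infinity.

Except in Section 5.3 we take $\lambda\ge0$, which is no restriction. The next result is Khasminskii's test [13, Theorem 3.5]. In case (b) one also uses that the origin is never reached [17, Lemma 4.3.2].

**Theorem 2.1.** *Under Assumption 1, $X$ exists and stays in $D$ for all time, and $e^{-\lambda t}V(X(t))$ is a supermartingale. Hence*
$$\mathbb P\Big(\sup_{t\le T}V(X(t))\ge a\Big)\le e^{\lambda T}V(x_0)/a,\qquad a,T>0.\tag{2.2}$$

**Remark 2.2.** Let $V_0$ and $\rho$ be the function and exponent of [15]. The hypothesis for the exact solution in [15, Theorem 2.1] gives case (a) with $V=(1+V_0)^\rho$. The hypotheses of [15, Theorem 5.6] give case (b) with $V=V_0^\rho$ and $\lambda=0$.

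For a compact $K\subset D$, let $K^+\subset D$ be a compact neighbourhood of $K$. Let $\tilde f,\tilde g$ be bounded, globally Lipschitz functions equal to $f,g$ on $K^+$. The corresponding solution $\tilde X^x$ equals $X^x$ as long as either stays in $K^+$. We need the classical EM estimate on random grids.

**Lemma 2.3.** *Let $0=\sigma_0<\sigma_1<\cdots$ be stopping times tending to infinity, with $\sigma_{k+1}$ being $\mathcal F_{\sigma_k}$-measurable and $\sigma_{k+1}-\sigma_k\le\bar h\le1$. Put $\underline t=\sigma_k$ on $[\sigma_k,\sigma_{k+1})$ and*
$$\bar Y(t)=y+\int_0^t\tilde f(\bar Y(\underline s))\,\mathrm ds+\int_0^t\tilde g(\bar Y(\underline s))\,\mathrm dB(s).$$
*Then $\mathbb E\sup_{t\le T}|\tilde X^x(t)-\bar Y(t)|^2\le C(|x-y|^2+\bar h)$, with $C$ independent of $x$, $y$ and the grid. The same holds for $\tilde X^y$ in place of $\bar Y$, with $\bar h=0$.*

## 3. $V$-integrability and strong convergence

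Set $V=\infty$ outside $D$. For $x\in D$, $h>0$ and $z\in\mathbb R^m$, define
$$F_h(x,z)=x+f(x)h+g(x)\sqrt h\,z,\qquad\Gamma_h(x,z)=\log\frac{V(F_h(x,z))+V(F_h(x,-z))}{2V(x)}.$$
Fix any $\varepsilon>0$ and any stepsize $\Delta>0$. Put $t_k=k\Delta$, $\zeta_k=(B(t_{k+1})-B(t_k))/\sqrt\Delta$ and $\mathbb E_k=\mathbb E[\,\cdot\,|\mathcal F_{t_k}]$. Starting from $Y_0=x_0$, $R_0=2\varepsilon$ and $s_0=0$, define
$$\begin{aligned}
&h_k=\Delta\,\min\{1,R_k/\varepsilon\}^2,\qquad s_{k+1}=s_k+h_k,\\
&c_k=\Gamma_{h_k}(Y_k,\zeta_k)-\lambda h_k-\varepsilon e^{-s_{k+1}}h_k+h_k^2,\\
&(Y_{k+1},R_{k+1})=\begin{cases}\big(F_{h_k}(Y_k,\zeta_k),\ (R_k-c_k)\wedge2\varepsilon\big)&\text{if }c_k\le R_k/2,\\ \big(Y_k,\ R_k/2\big)&\text{otherwise.}\end{cases}
\end{aligned}\tag{3.1}$$
Step $k$ is *accepted* in the first case and *rejected* in the second. Let $Y(t)=Y_k$ on $[t_k,t_{k+1})$. We always have $Y_k\in D$, $s_k\le t_k$ and $R_k/2\le R_{k+1}\le2\varepsilon$.

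Thus the cost $c_k$ of a step is paid from a reserve $R_k$, and the coefficients are damped when the reserve is low. The last two terms of $c_k$ are needed only in Section 5. No derivative of $V$ and no bound on $f$ or $g$ enters the scheme.

We begin with two lemmas. Put $\Sigma=g^T\nabla^2V\,g$ and
$$Q(x,z)=\frac{z^T\Sigma(x)z-\operatorname{tr}\Sigma(x)}{2V(x)},$$
so that $\mathbb EQ(x,\zeta_k)=0$.

**Lemma 3.1.** *Let Assumption 1 hold and put $u=|f(x)|h+|g(x)|\sqrt h|z|$. If the closed ball with centre $x$ and radius $u$ lies in $D$, then*
$$\Gamma_h(x,z)\le\lambda h+hQ(x,z)+\frac{h^2|f(x)|^2|\nabla^2V(x)|+u^2\sup_{|y-x|\le u}|\nabla^2V(y)-\nabla^2V(x)|}{2V(x)}.\tag{3.2}$$
*For each compact $K\subset D$ there is a nonnegative function $\omega_K$ with $\omega_K(0+)=0$ such that, for all small $h$, all $x\in K$ and $|z|\le h^{-1/8}$,*
$$\Gamma_h(x,z)\le h\big[\lambda+Q(x,z)+\omega_K(h)(1+|z|^2)\big].\tag{3.3}$$

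Let $\hat Y_0=x_0$, $\hat Y_{k+1}=F_\Delta(\hat Y_k,\zeta_k)$ be the classical EM sequence, defined until it leaves $D$.

**Lemma 3.2.** *Suppose that $\hat Y_0,\dots,\hat Y_{n-1}\in D$ and*
$$\sum_{i=j}^k\big[\Gamma_\Delta(\hat Y_i,\zeta_i)-\lambda\Delta+\Delta^2\big]\le\varepsilon/2\qquad\text{for all }0\le j\le k<n.\tag{3.4}$$
*Then $Y_k=\hat Y_k$ for all $k\le n$.*

**Theorem 3.3.** *Let Assumption 1 hold. Put $L_k=h_k^2$ if step $k$ is accepted and $L_k=R_k/2$ otherwise. For every $\Delta>0$,*
$$G_k=V(Y_k)\exp\Big(R_k+\varepsilon e^{-s_k}-\lambda s_k+\sum_{j<k}L_j\Big)\tag{3.5}$$
*is a supermartingale. In particular, for all $k\ge0$ and $a,T>0$,*
$$\mathbb EV(Y_k)\le e^{3\varepsilon+\lambda t_k}V(x_0),\qquad\mathbb P\Big(\sup_{t\le T}V(Y(t))\ge a\Big)\le e^{3\varepsilon+\lambda T}V(x_0)/a.\tag{3.6}$$

*Proof.* Let $\xi_k=1$ if step $k$ is rejected. If it is accepted, let
$$\xi_k=\frac{2V(F_{h_k}(Y_k,\zeta_k))}{V(F_{h_k}(Y_k,\zeta_k))+V(F_{h_k}(Y_k,-\zeta_k))}.$$
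Since $\Gamma_h$ is even in $z$, acceptance is unaffected by the sign of $\zeta_k$. Hence, given $\mathcal F_{t_k}$, the variable $\xi_k-1$ is a bounded odd function of $\zeta_k$. Therefore $\mathbb E_k\xi_k=1$.

If the step is accepted, then $R_{k+1}-R_k\le-c_k$, and so
$$\begin{aligned}
\log\frac{G_{k+1}}{G_k}&\le\log\frac{V(Y_{k+1})}{V(Y_k)}-c_k+\varepsilon(e^{-s_{k+1}}-e^{-s_k})-\lambda h_k+h_k^2\\
&=\log\xi_k+\varepsilon e^{-s_{k+1}}(1+h_k-e^{h_k})\le\log\xi_k.
\end{aligned}$$
If it is rejected, then $Y_{k+1}=Y_k$ and $R_{k+1}+L_k=R_k$, so $G_{k+1}\le G_k$.

Thus $G_{k+1}\le G_k\xi_k$ in both cases, and $G$ is a supermartingale. We have $G_0=e^{3\varepsilon}V(x_0)$ and $G_k\ge e^{-\lambda t_k}V(Y_k)$. Taking expectations and using the maximal inequality gives (3.6). ∎

**Theorem 3.4.** *Let Assumption 1 hold and let $T>0$. As $\Delta\to0$, the probability that $Y_k=\hat Y_k$ for all $t_k\le T$ tends to one, and $\sup_{t\le T}|X(t)-Y(t)|\to0$ in probability. If $\phi$ is a continuous vector-valued function on $D$ with $|\phi|^p\le C(1+V)$ for some $p>0$, then*
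$$\lim_{\Delta\to0}\mathbb E\sup_{t\le T}|\phi(X(t))-\phi(Y(t))|^q=0\qquad\text{for all }q\in(0,p).\tag{3.7}$$

*Proof.* Let $n=\lfloor T/\Delta\rfloor$ and $\delta>0$. Choose a compact $K\subset D$ with $\mathbb P(X([0,T])\subset K)>1-\delta$. Let $\bar Y$ be as in Lemma 2.3, with $\sigma_k=t_k$ and $y=x_0$. By that lemma and the Gaussian tail bound, the event
$$X([0,T])\subset K,\qquad\bar Y([0,T])\subset K^+,\qquad\max_{k<n}|\zeta_k|\le\Delta^{-1/8}$$
has probability at least $1-\delta-o(1)$.

On this event $\hat Y_k=\bar Y(t_k)$ for $k\le n$. By (3.3), every sum in (3.4) is at most
$$2\max_{k\le n}|M_k|+\omega_{K^+}(\Delta)\,\Delta\sum_{i<n}(1+|\zeta_i|^2)+T\Delta,$$
where $M_k=\Delta\sum_{i<k}Q(\bar Y(t_i),\zeta_i)I_{K^+}(\bar Y(t_i))$ is a martingale. Doob's inequality gives $\mathbb E\max_{k\le n}M_k^2\le C\Delta$. The second term has mean at most $(m+1)T\omega_{K^+}(\Delta)$.

Hence, with probability at least $1-\delta-o(1)$, the event above and (3.4) both hold. Lemma 3.2 then gives $Y_k=\hat Y_k=\bar Y(t_k)$ for $k\le n$. Since $\delta$ is arbitrary, Lemma 2.3 and the continuity of $X$ yield the first two assertions.

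As $\phi$ is uniformly continuous on $K^+$, the supremum in (3.7) tends to zero in probability. By (2.2) and (3.6),
$$\mathbb P\Big(\sup_{t\le T}|\phi(X(t))-\phi(Y(t))|\ge a\Big)\le Ca^{-p}$$
uniformly in $\Delta$. The $q$th powers are therefore uniformly integrable, which proves (3.7). ∎

**Remark 3.5.** The hypothesis of [15, Theorem 3.8] implies $|x|^{\bar p}\le C(1+V)$, so (3.7) applies there with $\phi(x)=x$. The range $q<p$ cannot be enlarged. For $\mathrm dX=X^2\mathrm dB$ with $x_0=1$, the function $V=\sqrt{1+x^2}$ satisfies $\mathcal LV\le V/2$, and $p=1$. Here $X$ is the reciprocal of a three-dimensional Bessel process, a local martingale with $\mathbb EX(T)<1$. Hence $\mathbb E\sup_{t\le T}X(t)=\infty$, while $\mathbb E\sup_{t\le T}|Y(t)|<\infty$.

We next show that information beyond point values of the coefficients is necessary. Let $\mathcal G$ be the set of smooth functions $g:\mathbb R\to(0,1]$, and let $X_g$ solve $\mathrm dX=g(X)\mathrm dB$, $X(0)=0$. A *sampling method* is a measurable algorithm that may use the Brownian path in any way, but sees $g$ and its derivatives only at an almost surely finite number of sequentially chosen nodes. The proof below is an adversary argument in the style of [23].

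**Theorem 3.6.** *Let $A_n$ be sampling methods such that $A_n(g)\to X_g(1)$ in probability for every $g\in\mathcal G$. Then there are $g\in\mathcal G$ and a smooth, convex, coercive $V\ge1$, minimal at $0$, such that $\mathcal LV=V$ and $\limsup_n\mathbb EV(A_n(g))=\infty$.*

*Proof.* Put $g_1=1$, $a_1=0$ and $n_0=0$. Suppose that $g_j\in\mathcal G$ equals $1$ outside $[0,a_j]$. Its equation is uniformly elliptic, so $\mathbb P(X_{g_j}(1)>a_j+3)>0$. Choose $n_j>n_{j-1}$ with $\mathbb P(A_{n_j}(g_j)>a_j+2)>0$.

There are finitely many nodes. By countable additivity, we can find a nondegenerate closed interval $J_j\subset(a_j,a_j+1)$ with rational endpoints and an integer $a_{j+1}\ge a_j+1$ such that
$$E_j=\{A_{n_j}(g_j)>a_j+2\text{ and no node lies in }J_j\cup[a_{j+1},\infty)\}$$
has positive probability. Change $g_j$ inside $J_j$ to obtain $g_{j+1}\in\mathcal G$ with $\int_{J_j}g_{j+1}^{-2}\ge j/\mathbb P(E_j)$.

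Let $g=\lim_jg_j\in\mathcal G$. On $E_j$, the functions $g$ and $g_j$ agree near every node, so $A_{n_j}(g)=A_{n_j}(g_j)$.

Let $V$ solve $V''=2V/g^2$ with $V(0)=1$ and $V'(0)=0$. Then $\mathcal LV=V$, $V\ge1$ and $V''\ge2g^{-2}\ge2$. For $x\ge a_j+2$, convexity gives $V(x)\ge V'(a_j+1)\ge\int_{J_j}g^{-2}$. Therefore $\mathbb EV(A_{n_j}(g))\ge j$. ∎

On $\mathcal G$, the truncation function of [15] can be chosen independently of $g$ and $V$. That scheme is then a sampling method, so its integrability theorem fails if (1.1) is dropped.

## 4. Convergence rate

For a rate we need quantitative conditions, but only on small balls.

**Assumption 2.** The function $V$ is $C^3$. There are constants $p\ge2$, $\iota>0$ and continuous functions $\ell:D\to[1,\infty)$, $\kappa:D\to[0,\infty)$ with the following properties. For every $x\in D$ we have $|x|\le\ell(x)$, the ball $\mathbb B_x=\{y:|y-x|\le1/\ell(x)\}$ lies in $D$, and:

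(i) On $\mathbb B_x$, the functions $f,g$, their Lipschitz constants, and the derivatives of $\log V$ of orders $1,2,3$ are bounded by $\ell(x)$.

(ii) For $y\in\mathbb B_x$,
$$\langle x-y,f(x)-f(y)\rangle+\tfrac{(1+\iota)(p-1)}2|g(x)-g(y)|^2\le\kappa(x)|x-y|^2.$$

**Theorem 4.1.** *Let Assumptions 1 and 2 hold, and suppose that $\mathbb E\exp\big(b\int_0^T\kappa(X(t))\,\mathrm dt\big)<\infty$ for some $b>0$. Let $0<q<r:=(1/p+1/b)^{-1}$. There is a number $N=N(p,b,q)$ such that, if $\ell^N/V$ is bounded, then*
$$\Big\|\max_{t_k\le T}|X(t_k)-Y_k|\Big\|_q\le C\Delta^{1/2},\qquad\Delta\in(0,1].$$

*Proof.* Choose $r_1\in(q,r)$ and $\alpha\in(0,1/20)$ with $\beta:=r_1(\frac12-\alpha)>q/2$. Then choose $N>4p$ with $\alpha N\ge\beta$ and $\beta(1-2q/N)\ge q/2$. By (2.2) and (3.6),
$$\mathbb P\Big(\sup_{t\le T}\big[\ell(X(t))\vee\ell(Y(t))\big]\ge a\Big)\le Ca^{-N}.\tag{4.1}$$
The error is thus bounded in $L^{N/2}$, and it suffices to treat small $\Delta$.

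Put $\Lambda=\Delta^{-\alpha}$. Let $\bar Y$ now be the continuous EM process with coefficients $f,g$ on the grid $(t_k)$, and let $e=X-\bar Y$. Let $\tau$ be the first time at which one of the following occurs:
$$\ell(X(t))\ge\Lambda,\qquad|e(t)|\ge\frac1{2\Lambda},\qquad|B(t)-B(t_k)|\ge\Lambda\sqrt\Delta\ \text{ with }t\in[t_k,t_{k+1}].$$
Up to $\tau$ we have $\bar Y(t)\in\mathbb B_{X(t)}$, so $\bar Y$ is well defined there.

**Step 1. The error before $\tau$.** For $t\le\tau$,
$$|\bar Y(t)-\bar Y(\underline t)|\le\ell(X(\underline t))\big(\Delta+|B(t)-B(\underline t)|\big)\le2\Lambda^2\sqrt\Delta\le\frac1{2\Lambda}.$$
Hence $\bar Y(\underline t)\in\mathbb B_{X(t)}$ as well. The values of $f$, and those of $g$, at $\bar Y(t)$ and $\bar Y(\underline t)$ therefore differ by at most
$$\eta(t)=\ell(X(t))\,\ell(X(\underline t))\big(\Delta+|B(t)-B(\underline t)|\big).$$
By (4.1) and the Cauchy–Schwarz inequality, $\mathbb E\eta(t)^p\le C\Delta^{p/2}$ for $t\le T$.

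By Itô's formula, (ii) and Young's inequality, the drift of $|e|^p$ before $\tau$ is at most
$$p\kappa(X)|e|^p+p|e|^{p-1}\eta+C|e|^{p-2}\eta^2\le(p\kappa(X)+C_1)|e|^p+C_1\eta^p.$$
Following the integrating factor method of [6], put
$$W(t)=|e(t\wedge\tau)|^p\exp\Big(-\int_0^{t\wedge\tau}(p\kappa(X(s))+C_1)\,\mathrm ds\Big).$$
Localization and Fatou's lemma give $\mathbb EW(\sigma)\le C\Delta^{p/2}$ for all stopping times $\sigma\le T$. Thus $\mathbb P(\sup_{t\le T}W\ge a)\le C\Delta^{p/2}/a$. It follows that $\|\sup_{t\le T}W^{1/p}\|_{p_1}\le C\sqrt\Delta$ for each $p_1<p$. Hölder's inequality with $1/r_1=1/p_1+1/b$ yields
$$\Big\|\sup_{t\le T\wedge\tau}|e(t)|\Big\|_{r_1}\le C\sqrt\Delta.\tag{4.2}$$
By (4.1), (4.2) and the Gaussian tail bound,
$$\mathbb P(\tau\le T)\le C\Lambda^{-N}+C(\Lambda\sqrt\Delta)^{r_1}+C\Delta^{-1}e^{-\Lambda^2/(2m)}\le C\Delta^\beta.$$

**Step 2. Agreement with the EM sequence.** Suppose that $\tau>T$ and $k<n=\lfloor T/\Delta\rfloor$. Apply (3.2) with $x=\hat Y_k$, $h=\Delta$ and $z=\zeta_k$. Here $u\le2\Lambda^2\sqrt\Delta$, so the ball in Lemma 3.1 lies in $\mathbb B_{X(t_k)}$. On it, $\log V$ oscillates by at most $2$, and $|\nabla^jV|\le C\Lambda^jV$ for $j=2,3$.

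The last term in (3.2) is therefore at most $C\Lambda^9\Delta^{3/2}$. So every sum in (3.4) is at most
$$2\max_{k\le n}|M_k|+C\Delta^{1/20},\qquad M_k=\Delta\sum_{i<k}Q(\hat Y_i,\zeta_i)I_{\{t_i<\tau\}}.$$
The increments of the martingale $M$ are bounded by $C\Delta\Lambda^4(1+|\zeta_i|^2)$. Burkholder's inequality gives $\|\max_{k\le n}|M_k|\|_j\le C_j\Delta^{1/4}$ for every $j\ge2$. By Lemma 3.2, outside an event $E$ of probability at most $C\Delta^\beta$, we have $\tau>T$ and $Y_k=\bar Y(t_k)$ for all $k\le n$.

**Step 3. Conclusion.** Use (4.2) outside $E$, and the $L^{N/2}$ bound on $E$. This gives
$$\mathbb E\max_{k\le n}|X(t_k)-Y_k|^q\le C\Delta^{q/2}+C\,\mathbb P(E)^{1-2q/N}\le C\Delta^{q/2}.\qquad∎$$

**Remark 4.2.** The bound on $\ell^N/V$ replaces the polynomial growth conditions of [6, 10]. We have not optimized $N$. Theorem 4.1 therefore does not contain [15, Theorem 4.6], which has its own moment threshold and allows other measures of the error.

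## 5. Asymptotic stability

In Sections 5.1 and 5.2, Assumption 1 holds with $\lambda=0$. Define
$$\mathcal M=\{x\in D:\ V(X^x(t))=V(x)\text{ for all }t\ge0\text{ a.s.}\}.$$
By Itô's formula, $x\in\mathcal M$ exactly when $X^x$ almost surely never leaves $\{\mathcal LV=0,\ g^T\nabla V=0\}$. Put $\mathcal M_0=\mathcal M$ in case (a) and $\mathcal M_0=\mathcal M\cup\{0\}$ in case (b).

### 5.1. Stability of the exact solution

Let $x\in D\setminus\mathcal M$. By path continuity there are $T>0$, $\delta\in(0,1)$ and a compact $K\subset D$ such that
$$\Omega_x=\Big\{X^x([0,T+1])\subset K,\ \min_{T\le t\le T+\delta}|V(X^x(t))-V(x)|>3\delta\Big\}\tag{5.1}$$
has probability at least $3\delta$. Fix $\varrho>0$ such that $y\in K$ and $|y'-y|\le\varrho$ imply $y'\in K^+$ and $|V(y')-V(y)|\le\delta$.

The following is a form of Kushner's invariance principle [14]. We include the proof because we shall reuse it.

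**Lemma 5.1.** *Almost surely, $V(X(t))$ has a finite limit and $\operatorname{dist}(X(t),\mathcal M_0)\to0$.*

*Proof.* The nonnegative supermartingale $V(X)$ converges. Let $x\in D\setminus\mathcal M$. By (5.1) and Lemma 2.3, there is a closed ball $O\subset D$ around $x$ such that
$$\mathbb P(|V(X^y(T))-V(y)|>\delta)\ge\delta\qquad\text{for all }y\in O.$$
The strong Markov property gives
$$\delta\,\mathbb P(X\text{ visits }O\text{ after time }n)\le\mathbb P\Big(\sup_{s,t\ge n}|V(X(s))-V(X(t))|>\delta\Big)\to0.$$
The interiors of countably many such balls cover $D\setminus\mathcal M$. So almost surely $X$ has no limit point in that set. Since $V(X)$ is bounded, the path is relatively compact in $D$ in case (a), and in $\mathbb R^d$ in case (b). The claim follows. ∎

### 5.2. Stability of numerical solutions

The triple $(Y_k,R_k,s_k)$ is a time-homogeneous Markov chain on $D\times(0,2\varepsilon]\times[0,\infty)$. We first record that a low reserve makes rejections rare and does not freeze the scheme.

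**Lemma 5.2.** *Fix $\Delta,\varepsilon>0$ and a compact $K\subset D$. There are $r_K\in(0,\varepsilon]$ and $C$ such that the following hold for every initial state.*

(i) *On $\{Y_k\in K,\ R_k\le r_K\}$, the conditional probability given $\mathcal F_{t_k}$ that step $k$ is rejected is at most $Ch_k^2$.*

(ii) *Almost surely, if $Y_k\in K$ for all $k$, then $s_k\to\infty$.*

**Theorem 5.3.** *Let Assumption 1 hold with $\lambda=0$. For every $\Delta>0$, almost surely $V(Y_k)$ has a finite limit and*
$$\lim_{k\to\infty}\operatorname{dist}(Y_k,\mathcal M_0)=0.$$

*Proof.* **Step 1. Convergence of $V(Y_k)$.** The supermartingale (3.5) converges almost surely to a finite limit. If $\sum L_j=\infty$, this forces $V(Y_k)\to0$. If $\sum L_j<\infty$, then $\min\{h_k^2,R_k/2\}\to0$, so $R_k\to0$. Since $s_k$ is monotone, (3.5) shows that $V(Y_k)$ converges in this case too. In both cases $R_kV(Y_k)\to0$.

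Fix $x\in D\setminus\mathcal M$, with $T,\delta,K,\varrho$ as in Section 5.1. For $r>0$ define
$$E_n=\{Y_k\in K^+\text{ and }R_k>r\text{ for some }k\ge n\}\cup\Big\{\sup_{j,k\ge n}|V(Y_j)-V(Y_k)|>\delta\Big\}.$$
Since $\min_{K^+}V>0$, we have $\mathbb P(E_n)\to0$.

**Step 2. A lower bound near $x$.** We claim that, for small $r$, the event $E_0$ has probability at least $\delta$ from every initial state with $|Y_0-x|\le r$. Take $r\le\varrho\wedge r_{K^+}$ so small that $\bar h:=\Delta r^2/\varepsilon^2\le\delta$. If $R_0>r$, then $E_0$ is certain. So assume $R_0\le r$.

The claim concerns only the law of the chain. By the strong Markov property of $B$, we may therefore generate it recursively with
$$\zeta_k=\frac{B(\sigma_{k+1})-B(\sigma_k)}{\sqrt{h_k}},\qquad\sigma_k=s_k-s_0.$$
Here $\sigma_k$ is a stopping time and $\sigma_{k+1}$ is $\mathcal F_{\sigma_k}$-measurable.

Let $\nu$ be the first $k$ for which $\sigma_k\ge T$, or $Y_k\notin K^+$, or $R_k>r$. By Lemma 5.2(ii), $\nu<\infty$ almost surely. For $k<\nu$ we have $h_k\le\bar h$, so $\sigma_\nu\le T+\delta$. By Lemma 5.2(i), the probability that some step $k<\nu$ is rejected is at most
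$$C\,\mathbb E\sum_{k<\nu}h_k^2\le C\bar h(T+1).$$

Continue the grid $\sigma_0,\dots,\sigma_\nu$ by steps of length $\bar h$. Let $\bar Y$ be the process of Lemma 2.3 on this grid, started at $Y_0$. If no step $k<\nu$ is rejected, then $Y_\nu=\bar Y(\sigma_\nu)$. Moreover,
$$\mathbb P\Big(\sup_{t\le T+1}|\tilde X^x(t)-\bar Y(t)|>\varrho\Big)\le C(r^2+\bar h)/\varrho^2.$$
For small $r$, both exceptional probabilities are at most $\delta$, uniformly in the initial state.

Thus, with probability at least $\delta$, the event $\Omega_x$ occurs and $|Y_\nu-X^x(\sigma_\nu)|\le\varrho$. In that case $Y_\nu\in K^+$, so either $R_\nu>r$ or $\sigma_\nu\in[T,T+\delta]$. The latter gives $|V(Y_\nu)-V(Y_0)|>3\delta-2\delta=\delta$. Either way $E_0$ occurs, which proves the claim.

**Step 3. Limit points.** Apply the strong Markov property at the first $k\ge n$ with $|Y_k-x|\le r$. Steps 1 and 2 give
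$$\delta\,\mathbb P(|Y_k-x|\le r\text{ for some }k\ge n)\le\mathbb P(E_n)\to0.$$
The covering and compactness arguments of Lemma 5.1 finish the proof. ∎

**Remark 5.4.** If $\mathcal LV\le-w\le0$, then $\mathcal M\subset\{w=0\}$. Theorem 5.3 therefore gives the conclusions of [15, Theorems 5.6 and 5.11] for scheme (3.1). It needs no derivative bounds, radial monotonicity, domination of the coefficients or small stepsize. Moreover, $\mathcal M$ can be much smaller than $\{w=0\}$.

The price is damping at large times: by Step 1, $h_k\to0$ unless $V(Y_k)\to0$. Example 6.3 shows that undamped EM steps cannot be kept in general.

**Corollary 5.5.** *Suppose that case (b) holds with $\lambda=0$ and $\mathcal M=\emptyset$. Then $Y_k\to0$ almost surely for every $\Delta>0$. If also $|x|^p\le C(1+V(x))$, then*
$$\lim_{\Delta\to0}\mathbb E\sup_{0\le t<\infty}|X(t)-Y(t)|^q=0\qquad\text{for all }q\in(0,p).$$

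*Proof.* The first claim is Theorem 5.3. Let $a>0$ and $v=\inf_{|x|\ge a}V(x)>0$. By (3.5), $V(Y_k)\le e^{3\varepsilon}V(Y_n)G_k/G_n$ for $k\ge n$. The conditional maximal inequality and Theorem 3.4 give
$$\limsup_{\Delta\to0}\mathbb P\Big(\sup_{t\ge T}|Y(t)|>a\Big)\le\mathbb E\min\{1,e^{3\varepsilon}V(X(T))/v\}.$$
By Lemma 5.1, both the right side and $\mathbb P(\sup_{t\ge T}|X(t)|>a)$ vanish as $T\to\infty$. With Theorem 3.4, this shows that $\sup_{t\ge0}|X-Y|\to0$ in probability. Uniform integrability follows from (2.2) and (3.6), whose bounds do not depend on $T$ when $\lambda=0$. ∎

### 5.3. Further results on exponential stability

Suppose now that case (b) holds with $\lambda=-\mu<0$. To keep the rate $\mu$, we replace damping by a radial contraction. Let $\pi(x)=e^{-2^j\Delta}x$, where $j\ge0$ is the least integer with
$$V(e^{-2^j\Delta}x)\le e^{-\mu\Delta}V(x).$$
This search terminates because $V$ tends to zero at the origin. Put $Z_0=x_0$, $R_0=2\varepsilon$, $c_k=\Gamma_\Delta(Z_k,\zeta_k)+\mu\Delta$ and
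$$(Z_{k+1},R_{k+1})=\begin{cases}\big(F_\Delta(Z_k,\zeta_k),\ (R_k-c_k)\wedge2\varepsilon\big)&\text{if }c_k\le R_k,\\ \big(\pi(Z_k),\ R_k\big)&\text{otherwise.}\end{cases}\tag{5.2}$$

**Theorem 5.6.** *For every $\Delta>0$, scheme (5.2) satisfies*
$$\mathbb EV(Z_k)\le e^{2\varepsilon-\mu t_k}V(x_0),\qquad\limsup_{k\to\infty}\frac{\log V(Z_k)}{t_k}\le-\mu\quad\text{a.s.}$$
*Moreover, Theorem 3.4 holds with $Z$ in place of $Y$.*

*Proof.* Put $G'_k=V(Z_k)e^{R_k+\mu t_k}$, and define $\xi_k$ for (5.2) as in the proof of Theorem 3.3. Acceptance is again even in $\zeta_k$, so $\mathbb E_k\xi_k=1$. We have $G'_{k+1}\le G'_k\xi_k$, by the definition of $c_k$ on acceptance and of $\pi$ on rejection.

So $G'$ is a nonnegative supermartingale, and hence almost surely bounded. Since $R_k\ge0$, both estimates follow, as does the maximal inequality. Lemmas 3.1 and 3.2 hold for (5.2) with $\lambda=-\mu$, by the same proofs. The proof of Theorem 3.4 then applies unchanged. ∎

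By comparison, [15, Corollary 5.9] gives each exponent smaller than $\mu$ for sufficiently small $\Delta$.

## 6. Examples

**Example 6.1.** Let $O\subset\mathbb R^n$ be open. Let $U\in C^2(O)$ have compact sublevel sets, with $U(y)\ge c|y|-C$ for some $c>0$. This includes confined particles with Lennard-Jones interaction. Consider
$$\mathrm dy=v\,\mathrm dt,\qquad\mathrm dv=-(\nabla U(y)+v)\,\mathrm dt+\sqrt2\,\mathrm dB.$$
The function $V=\exp(U(y)+|v|^2/2)$ satisfies $\mathcal LV=nV$, so case (a) holds. By Theorem 3.3, the scheme never leaves $O\times\mathbb R^n$ and preserves this exponential moment of the energy. By Theorem 3.4, it converges in every $L^q$, uniformly on $[0,T]$. No bound on the derivatives of $U$ is needed.

**Example 6.2.** Let $D=\mathbb R^d\setminus\{0\}$ with $d\ge2$, and let $f=-\nabla U$ with $U(x)=e^{|x|^2}+|x|^{-12}$. Let $g$ be globally Lipschitz with $|g|\le1$. This drift is singular, grows faster than any polynomial and is not one-sided Lipschitz. The rate theorems of [6, 10, 11, 15] do not apply.

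Direct differentiation gives $|x|+|\nabla^jU|\le C_0U^2$ for $j=1,2,3$. It also gives $|\nabla^2U|\le\delta|\nabla U|^2+C_\delta$ for every $\delta>0$. Hence $V=e^U$ satisfies case (a), with
$$\mathcal LV/V\le-\tfrac12|\nabla U|^2+\tfrac12|\nabla^2U|\le\lambda-\tfrac14|\nabla U|^2$$
for some $\lambda$. By Itô's formula,
$$\mathbb E\exp\Big(\tfrac14\int_0^T|\nabla U(X(t))|^2\,\mathrm dt\Big)\le e^{\lambda T}V(x_0).$$

The function $1/U$, extended by zero at the origin, is $C_0$-Lipschitz. So for $\ell=C_1U^2$ with $C_1$ large, we have $\mathbb B_x\subset D$ and $U\le2U(x)$ on $\mathbb B_x$. Assumption 2 follows for every $p$, with $\kappa=|\nabla^2U|+C_p$. The remaining hypotheses of Theorem 4.1 hold for all $b$ and $N$. The order is therefore $1/2$ in every $L^q$.

**Example 6.3.** Consider the oscillator
$$\mathrm dX_1=X_2\,\mathrm dt,\qquad\mathrm dX_2=-(X_1+X_2^3)\,\mathrm dt+X_2^2\,\mathrm dB,\qquad x_0\ne0.$$
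For $V=|x|^2$ we have $\mathcal LV=-x_2^4$. This vanishes on a whole axis, so condition (5.4) of [15] fails. No nonzero solution stays on that axis, so $\mathcal M=\emptyset$. By Corollary 5.5, $Y_k\to0$ almost surely for every $\Delta$, and $\mathbb E\sup_{t\ge0}|X-Y|^q\to0$ for $q<2$.

In contrast, a radially truncated EM scheme tends to the origin with probability zero, for every $\Delta$. To see this, note that
$$\frac{|F_\Delta(x,z)|}{|x|}\ge\big|a(x)-\eta(x)|z|\big|,\qquad a(x)=\frac{|x+f(x)\Delta|}{|x|},\quad\eta(x)=\frac{x_2^2\sqrt\Delta}{|x|}.$$
As $x\to0$, we have $a(x)\to\sqrt{1+\Delta^2}$ and $\eta(x)\to0$. The density of $\eta|\zeta_0|$ tends to zero uniformly on $[1/2,\infty)$ as $\eta\to0$, and $|\cdot|^{-1/2}$ is locally integrable. Hence
$$\limsup_{x\to0}|x|^{1/2}\,\mathbb E|F_\Delta(x,\zeta_0)|^{-1/2}\le(1+\Delta^2)^{-1/4}<1.$$

Thus $|\hat Y_k|^{-1/2}$, stopped on leaving a small ball around the origin, is a supermartingale. So an EM sequence started at a nonzero point almost surely does not converge to $0$ while staying in that ball. Also $F_\Delta(x,\zeta_0)\ne0$ almost surely for $x\ne0$, so the truncated sequence never equals $0$. If it tended to $0$, it would eventually be such an EM sequence, which has probability zero.

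## 7. Concluding remarks

The hypotheses that give integrability and the invariance principle for the exact solution also suffice for an explicit scheme, at every stepsize. The reason is that the supermartingale property follows from the symmetry of the Brownian increment. Taylor expansions are needed only locally, to show that the test rarely intervenes.

Two questions remain open here: the least admissible $N$ in Theorem 4.1, and the speed of convergence in Theorem 5.3 when $h_k\to0$.

## Appendix A

**Proof of Lemma 2.3.** The event $\{\sigma_k\le t<\sigma_{k+1}\}$ belongs to $\mathcal F_{\sigma_k}$. The strong Markov property therefore gives $\mathbb E|B(t)-B(\underline t)|^2\le m\bar h$. Since the coefficients are bounded, $\mathbb E|\bar Y(t)-\bar Y(\underline t)|^2\le C\bar h$.

By Doob's inequality and the Lipschitz condition, $\psi(t)=\mathbb E\sup_{s\le t}|\tilde X^x(s)-\bar Y(s)|^2$ satisfies
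$$\psi(t)\le3|x-y|^2+C\int_0^t(\psi(s)+\bar h)\,\mathrm ds.$$
Gronwall's inequality gives the result. For $\tilde X^y$ the term $\bar h$ is absent. ∎

**Proof of Lemma 3.1.** Put $a=f(x)h$, $b=g(x)\sqrt h\,z$ and $H=\nabla^2V(x)$. Expand $V(x+a\pm b)$ to second order and average. The terms odd in $b$ cancel, leaving
$$V(x)+\langle\nabla V(x),a\rangle+\tfrac12b^THb+\tfrac12a^THa=V(x)+h\mathcal LV(x)+hV(x)Q(x,z)+\tfrac12a^THa.$$
The remainder is at most $\frac12u^2\sup_{|y-x|\le u}|\nabla^2V(y)-H|$. Now (3.2) follows from $\log v\le v-1$ and $\mathcal LV\le\lambda V$.

For $x\in K$, $h\le1$ and $|z|\le h^{-1/8}$, we have $u\le Ch^{3/8}$ and $u^2\le Ch(1+|z|^2)$. Since $\nabla^2V$ is uniformly continuous on $K^+$ and $\min_KV>0$, we obtain (3.3). ∎

**Proof of Lemma 3.2.** Let $k<n$, and suppose that all steps $i<k$ were accepted with $h_i=\Delta$. Then $2\varepsilon-R_{i+1}=(2\varepsilon-R_i+c_i)^+$ for $i<k$. Each $c_i$ is at most the corresponding summand in (3.4). Hence
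$$2\varepsilon-R_k=\max_{0\le j\le k}\sum_{i=j}^{k-1}c_i\le\varepsilon/2.$$
So $h_k=\Delta$, and (3.4) with $j=k$ gives $c_k\le\varepsilon/2\le R_k/2$. Step $k$ is accepted, and the claim follows by induction. ∎

**Proof of Lemma 5.2.** Constants may depend on $K$, $\Delta$ and $\varepsilon$. Suppose that $Y_k\in K$ and $R_k\le r_K$, with $r_K\le\varepsilon$ small. Write $h=h_k$ and $R=R_k=\varepsilon\sqrt{h/\Delta}$.

Let $H=\{|\zeta_k|\le h^{-1/8}\}$. Markov's inequality for $|\zeta_k|^{16}$ gives $\mathbb E_kI_{H^c}\le Ch^2$. Put
$$\bar c=h\big[Q(Y_k,\zeta_k)+\omega_K(h)(1+|\zeta_k|^2)+h-\varepsilon e^{-s_{k+1}}\big].$$
On $H$ we have $c_k\le\bar c$ by (3.3), and $|\bar c|\le Ch^{3/4}\le R/2$ if $r_K$ is small enough. So the step is accepted on $H$, which proves (i).

Moreover, $R_{k+1}\ge R-\bar c$ on $H$, and $R_{k+1}\ge R/2$ always. We have $\mathbb E_k\bar c^2\le Ch^2$, and hence $\mathbb E_k[|\bar c|I_{H^c}]\le Ch^2$. Using $-\log(1-v)\le v+v^2$ for $|v|\le\frac12$, we obtain
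$$\begin{aligned}
\mathbb E_k\log\frac R{R_{k+1}}&\le\frac{\mathbb E_k[\bar cI_H]}R+\frac{\mathbb E_k\bar c^2}{R^2}+Ch^2\\
&\le\frac hR\Big[C\omega_K(h)+C\sqrt h-\varepsilon e^{-s_{k+1}}\Big].
\end{aligned}$$

Fix an integer $J$. There is $r\in(0,r_K]$ such that the right side is nonpositive on the $\mathcal F_{t_k}$-measurable event
$$S_k=\{Y_k\in K,\ R_k\le r,\ s_{k+1}\le J\}.$$
For each $n$, stop the sequence $\log(2\varepsilon/R_k)$, $k\ge n$, at the first $k\ge n$ for which $S_k$ fails. The stopped sequence is a nonnegative supermartingale, so it is almost surely bounded.

Now suppose that $Y_k\in K$ and $s_k\le J$ for all $k$. Then $h_k\to0$, so $R_k\to0$. Thus $S_k$ holds for all large $k$, while $\log(2\varepsilon/R_k)\to\infty$. This event is therefore null. Taking the union over $J$ proves (ii). ∎
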